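\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Loss}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}

\title[Homotopical stability for loss landscapes]{Homotopical stability for loss landscapes of neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55P15, 68T07; Secondary 52A35, 05E45}
\keywords{loss landscape, mode connectivity, homotopical stability, Stiefel manifold, Helly's theorem}

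\begin{document}

\begin{abstract}
We show how the widths of a neural network control the higher homotopy groups of the sublevel sets of its loss. Suppose there are $N$ data points and the last hidden layer has width at least $N+k$, while the other hidden layers have width at least $k+2$. For all the usual activation functions, every non-empty strict sublevel set of a convex loss is then $k$--connected. Both bounds are optimal. For monotone activations the wide layer may sit at any depth, provided the layers after it taper. For one hidden layer and scalar output, we obtain the same range in homology for the set of global minimizers, with or without weight decay.

The proofs rest on higher connectivity versions of the Steinitz exchange lemma and of Helly's theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\sigma\colon\R\to\R$ be a continuous function, applied to vectors coordinatewise, and let $n_0,\dots,n_{L+1}$ be positive integers. Put $q=n_{L+1}$. A \emph{network} with $L\geq1$ hidden layers of widths $n_1,\dots,n_L$ is a tuple of affine maps
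$$\theta=(A_1,\dots,A_{L+1})\in\Theta=\prod_{i=1}^{L+1}\Aff(\R^{n_{i-1}},\R^{n_i}).$$
It computes the function $f_\theta=A_{L+1}\,\sigma A_L\cdots\sigma A_1$. Distinct data points $x_1,\dots,x_N\in\R^{n_0}$, with $N\geq2$, determine an evaluation map
$$E\colon\Theta\longrightarrow(\R^q)^N,\qquad E(\theta)=(f_\theta(x_1),\dots,f_\theta(x_N)).$$
Training minimizes $\Loss\circ E$, where the loss $\Loss\colon(\R^q)^N\to\R$ is usually convex. The composite is not convex, and this article concerns the topology of its sublevel sets.

Their path components have been studied at length. Freeman and Bruna~\cite{FB} proved an asymptotic connectivity result for one hidden layer. The experiments of \cite{Draxler,Garipov} then showed that independently trained networks are joined by paths of low loss, a phenomenon called \emph{mode connectivity}. Venturi--Bandeira--Bruna~\cite{VBB} and Li--Ding--Sun~\cite{LDS} ruled out suboptimal basins when the last hidden layer is wide. Paths between solutions with special properties were constructed in \cite{Kuditipudi,NBM}.

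The closest earlier result is due to Nguyen~\cite{Nguyen1,Nguyen2}. He proved that all sublevel sets are connected when the \emph{first} hidden layer has width at least $N+1$ and the later layers decrease in width. His activations are homeomorphisms of $\R$, which excludes the sigmoid, $\tanh$, and the ReLU $\max(0,t)$. For ReLU networks with one hidden layer and weight decay, Kim--Mishkin--Pilanci~\cite{KMP} proved that the set of global minimizers is connected from width $N+1$ on.

These results leave two problems open. First, can spheres of low loss be filled by discs of low loss, and at what width? Experiments find low-loss simplices of higher dimension~\cite{Benton,Fort}, but we know of no general theorem on the higher homotopy groups. Second, does connectivity persist for the standard activations, and when the wide layer is not the first? We answer both questions affirmatively.

We use the following terminology. A space is \emph{$k$--connected} if it is non-empty and every map into it from a sphere of dimension at most $k$ is null-homotopic. Thus $(-1)$--connected means non-empty, and for $k\leq-2$ we impose no condition. A map is \emph{$c$--connected} if, for all basepoints, it is bijective on $\pi_i$ for $i<c$ and surjective on $\pi_c$. \emph{Definable} means definable in a fixed o-minimal expansion of the real field~\cite{vdD}. This allows piecewise polynomials, $\exp$ and $\log$.

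\subsection{Deep networks}
Call $\sigma$ \emph{separating} if either it is non-constant on every interval, or it is constant on some half-line $(-\infty,c]$ and strictly monotone on $[c,\infty)$. The ReLU, leaky ReLU, sigmoid and $\tanh$ are separating and monotone. Every non-constant analytic function is separating.

\begin{thm}\label{main}
Let $k\geq0$ and $1\leq\ell\leq L$, and suppose that
\begin{enumerate}
\item[(W1)] $n_\ell\geq N+k$;
\item[(W2)] $n_i\geq k+2$ for $1\leq i<\ell$;
\item[(W3)] $n_i\geq n_{i+1}+k+1$ for $\ell<i\leq L$.
\end{enumerate}
Assume that $\sigma$ is not a polynomial, that it is separating if $\ell>1$, and that it is monotone if $\ell<L$. Then for every open set $O\subset(\R^q)^N$, the map
$$E\colon E^{-1}(O)\longrightarrow O$$
is $(k+1)$--connected.
\end{thm}

So for any continuous loss, the homotopy groups of $\{\Loss\circ E<c\}$ stabilize as the widths grow, and their stable values are the homotopy groups of $\{\Loss<c\}$.

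\begin{cor}\label{main-cor}
Assume the hypotheses of Theorem~\ref{main}.
\begin{enumerate}
\item If $\Loss$ is convex, every non-empty set $\{\Loss\circ E<c\}$ is $k$--connected.
\item If $\sigma$ is definable, the set $E^{-1}(y)$ of networks that fit the labels $y$ exactly is $k$--connected for all $y$ outside a definable set of dimension less than $qN$.
\end{enumerate}
\end{cor}

For example, a ReLU network with hidden widths $2,\dots,2,N$ has connected strict sublevel sets for every data set and every convex loss. With widths $3,\dots,3,N+1$ these sets are simply connected. Theorem~\ref{main} and Corollary~\ref{main-cor} are proved in Section~\ref{sec:narrow}.

\subsection{Optimality of the stable range}
The next result is proved in Section~\ref{sec:sharp}. Its first three parts hold for every choice of data points.

\begin{thm}\label{sharp}
Let $y=(y_1,\dots,y_N)\in(\R^q)^N$. In each case below, assume the hypotheses of Theorem~\ref{main} apart from the one inequality that is violated. Then for every sufficiently small open ball $O$ around $y$, the space $E^{-1}(O)$ is non-empty and not $k$--connected.
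\begin{enumerate}
\item $\ell=L$, $n_L=N+k-1$, $N\geq3$, and the $y_j$ are affinely independent.
\item $n_i=k+1$ for one index $1\leq i<\ell$, and the $y_j$ are distinct.
\item $\ell<L$, $n_L=q+k$, and the $y_j$ affinely span $\R^q$.
\item $\sigma$ is the ReLU, $L=n_0=q=1$, $n_1=N+k-2$, $N\geq4$, $x_j=j$, and $y$ is suitably chosen.
\end{enumerate}
\end{thm}

Part (4) shows that even for scalar regression on a line, (W1) cannot be lowered by more than one.

\subsection{Global minimizers and weight decay}
When $L=q=1$ and $n_1=m$, we write $f_\theta=\beta+\sum_{j=1}^m a_j\,\sigma\circ w_j$, where the $w_j$ are affine functions. Let $\|w_j\|$ be the Euclidean norm of the coefficient vector.

\begin{thm}\label{decay}
Let $L=q=1$ and $m\geq N+k$, and let $\Loss$ be convex. Set
$$J_\lambda(\theta)=\Loss(E(\theta))+\lambda\sum_{j=1}^m(\|w_j\|^2+a_j^2).$$
Suppose either that $\lambda=0$, or that $\lambda>0$ and $\sigma(st)=s\sigma(t)$ for all $s\geq0$. If $\sigma$ and $\Loss$ are definable, then every non-empty set $\{J_\lambda\leq c\}$ has trivial reduced integral homology in degrees at most $k$. In particular, this applies to the set of global minimizers when it is non-empty.
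\end{thm}

This is proved in Section~\ref{sec:helly}.

\subsection{Spanning tuples}
The space of $m$--tuples of vectors spanning $\R^r$ is homotopy equivalent to a Stiefel manifold, and so is $(m-r-1)$--connected. Our main tool says that this remains true when the vectors are drawn from an arbitrary continuous family.

\begin{thm}\label{stiefel}
Let $W$ be a contractible space and let $\phi\colon W\to\R^r$ be a continuous map whose image spans $\R^r$. Then
$$\{w\in W^m:\phi(w_1),\dots,\phi(w_m)\text{ span }\R^r\}$$
is $(m-r-1)$--connected. If $m\geq r\geq2$, it is never $(m-r)$--connected.
\end{thm}

General position cannot prove this, because the tuples that fail to span may have non-empty interior, as they do for the ReLU. The known arguments for paths move one redundant neuron at a time~\cite{Nguyen1,VBB}. In a family, no redundant neuron can be selected continuously. We use instead the simplicial complex of all redundant \emph{sets} of neurons, in the manner of Quillen's approach to homological stability.

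Table~\ref{table} summarizes the bounds.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\hline
\textit{Layer} & \textit{Width} & \textit{Activation} & \textit{Proof}\\
\hline
before the wide layer & $k+2$ & separating & Proposition~\ref{narrow}\\
the wide layer & $N+k$ & non-polynomial & Proposition~\ref{wide}\\
after the wide layer & $n_{i+1}+k+1$ & monotone & Proposition~\ref{taper}\\
\hline
\end{tabular}
\medskip
\caption{Widths that guarantee $k$--connected strict sublevel sets.}
\label{table}
\end{table}

\begin{rmk}
The constant term of $A_{\ell+1}$ does the work of one neuron. Without it, the same proof gives Theorem~\ref{main} with $N+k+1$ in (W1), which for $k=0$ is the threshold in \cite{KMP,Nguyen2}. Nguyen's theorem covers all closed sublevel sets. For deep networks we treat strict sublevel sets and generic fibers only. We also do not know whether (W3) is optimal for $i<L$.
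\end{rmk}

\section{Local criteria for connectivity}\label{sec:local}

In this section we collect the standard homotopy theory used below.

\begin{defn}
A map $f\colon X\to Y$ is \emph{hereditarily $c$--connected} if $f^{-1}(U)\to U$ is $c$--connected for every open set $U\subset Y$.
\end{defn}

\begin{lem}\label{basis}
It suffices to check this condition on a basis for $Y$ that is closed under finite intersections. Hereditarily $c$--connected maps are closed under composition and under products with identity maps.
\end{lem}
\begin{proof}
If $f$ is $c$--connected over the open sets $U$, $U'$ and $U\cap U'$, then it is $c$--connected over $U\cup U'$ \cite[Theorem 6.7.9]{tD}. Induction gives the condition for finite unions of basis sets, and compactness of discs gives it for all unions. The claim about composition is immediate. For products, use the basis of open rectangles.
\end{proof}

In particular, a map to a Euclidean space is hereditarily $(k+1)$--connected if the preimage of every non-empty open convex set is $k$--connected.

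\begin{lem}\label{fiber}
Let $P\subset B\times F$ be open, with projection $p\colon P\to B$. If every non-empty fiber of $p$ is $k$--connected, then $P\to p(P)$ is $(k+1)$--connected. In particular, if the fibers are convex, this map is a weak equivalence.
\end{lem}
\begin{proof}
The restriction of a fibration to an open set is a Serre microfibration. A Serre microfibration with $k$--connected fibers is $(k+1)$--connected, by \cite[Proposition 2.6]{GRW}, which extends a lemma of Weiss.
\end{proof}

The following is a form of the nerve lemma~\cite{Bjorner}.

\begin{lem}\label{union}
Let $Q_1,\dots,Q_m$ be open subsets of a space, or subcomplexes of a simplicial complex. Suppose that for each $s\geq1$, the intersection of any $s$ of them is $(k-s+1)$--connected. Then their union is $k$--connected.
\end{lem}
\begin{proof}
For $m=2$, use the theorems of van Kampen, Mayer--Vietoris and Hurewicz. In general, induction shows that $Q_1\cup\dots\cup Q_{m-1}$ is $k$--connected and that $\bigcup_{j<m}(Q_j\cap Q_m)$ is $(k-1)$--connected. Now apply the case $m=2$.
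\end{proof}

\begin{lem}\label{join}
Let $U_1,\dots,U_n$ be contractible spaces, and let $B_j\subsetneq U_j$ be closed. Then $Z_n=\prod_jU_j\setminus\prod_jB_j$ is $(n-2)$--connected.
\end{lem}
\begin{proof}
The space $Z_n$ is the union of the open sets
$$Z_{n-1}\times U_n\quad\text{and}\quad U_1\times\dots\times U_{n-1}\times(U_n\setminus B_n),$$
which meet in $Z_{n-1}\times(U_n\setminus B_n)$. Hence it is weakly equivalent to the join of $Z_{n-1}$ and $U_n\setminus B_n$. A join of $n$ non-empty spaces is $(n-2)$--connected.
\end{proof}

\section{Spaces of spanning tuples}\label{sec:span}

In this section we prove Theorem~\ref{stiefel}, in a more general form suited to induction. Let $V$ be a real vector space of dimension $r$.

\begin{defn}
A set $\F$ of linear subspaces of $V$ is an \emph{open family} if it contains $V$, is closed under passing to larger subspaces, and
$$\{(v_1,\dots,v_s)\in V^s:\Span(v_1,\dots,v_s)\in\F\}$$
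is open for every $s$.
\end{defn}

The basic example is $\F=\{V\}$. For $v\neq0$, let $\F/v$ consist of the subspaces of $V/\R v$ whose preimages lie in $\F$. This is again an open family.

\subsection{The complex of redundant sets}
Given $v_1,\dots,v_m\in V$ whose span lies in $\F$, define the simplicial complex
$$D(v_1,\dots,v_m)=\{S\subset\{1,\dots,m\}:\Span(v_j:j\notin S)\in\F\}.$$
For $\F=\{V\}$ it is the independence complex of the dual matroid. The next proof is the usual deletion--contraction argument for such complexes; see~\cite{Bjorner}.

\begin{lem}\label{redundant}
The complex $D=D(v_1,\dots,v_m)$ is $(m-r-2)$--connected.
\end{lem}
\begin{proof}
We use induction on $m$, the case $m=0$ being vacuous. If $v_m=0$, then $D$ is a cone with apex $m$.

Suppose $v_m\neq0$. The simplices that do not contain $m$ form the complex $D'$ associated to the images of $v_1,\dots,v_{m-1}$ in $V/\R v_m$ and the family $\F/v_m$. By induction, $D'$ is $(m-r-2)$--connected. If $m$ is not a vertex of $D$, then $D=D'$. Otherwise the link of $m$ is $D(v_1,\dots,v_{m-1})$, which is $(m-r-3)$--connected. Then $D$ is the union of $D'$ and a cone, meeting in this link, and Lemma~\ref{union} applies.
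\end{proof}

\subsection{Connectivity}
Let $W$ be contractible, and let $\phi\colon W\to V$ be continuous with image spanning $V$. For an open family $\F$, set
$$X_m(\F)=\{w\in W^m:\Span(\phi(w_1),\dots,\phi(w_m))\in\F\}.$$

\begin{thm}\label{exchange}
The space $X_m(\F)$ is $(m-r-1)$--connected.
\end{thm}
\begin{proof}
We use induction on $r$, for all $m$ and $\F$ at once. If $r=0$, then $X_m(\F)=W^m$ is contractible. Let $r\geq1$, and put $X=X_m(\F)$ and $k=m-r-1$. Since $\phi(W)$ contains a basis, $X$ is non-empty when $m\geq r$. So we may assume $k\geq0$. Choose $b\in W$ with $\phi(b)\neq0$, and a homotopy $h\colon W\times[0,1]\to W$ from the identity to the constant map at $b$.

Let $f\colon S^i\to X$ be a map with $0\leq i\leq k$. We show in three steps that $f$ is null-homotopic.

\smallskip
\emph{Step 1: choosing redundant entries.}
Let $\Delta\subset\R^m$ be the standard simplex, and put $\epsilon=1/(2m)$. For $t\in\Delta$, let $J(t)=\{j:t_j\geq\epsilon\}$. Write $D(w)=D(\phi(w_1),\dots,\phi(w_m))$, and define
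$$P=\{(w,t)\in X\times\Delta:J(t)\in D(w)\}.$$
This set is open. Indeed, $J(t')\subset J(t)$ for $t'$ near $t$, and for fixed $S$ the condition $S\in D(w)$ is open in $w$.

The fiber $P_w$ contains the realization $|D(w)|\subset\Delta$. For $0\leq\tau\leq\epsilon$, replace each $t_j$ by $\max(0,t_j-\tau)$ and rescale so that the sum is $1$. The sum before rescaling is at least $1-m\tau$, and
$$\frac{\epsilon-\tau}{1-m\tau}\leq\epsilon.$$
So a coordinate smaller than $\epsilon$ stays smaller than $\epsilon$. This homotopy therefore preserves $P_w$. It also preserves $|D(w)|$, and at $\tau=\epsilon$ it carries $P_w$ into $|D(w)|$. Hence $P_w\simeq|D(w)|$, which is $(k-1)$--connected by Lemma~\ref{redundant}.

By Lemma~\ref{fiber}, the surjection $P\to X$ is $k$--connected. After a homotopy, we may thus assume that $f$ lifts to a map $z\mapsto(w(z),t(z))$ from $S^i$ to $P$.

\smallskip
\emph{Step 2: moving them to $b$.}
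Choose a continuous function $u\colon[0,1]\to[0,1]$ that is $0$ on $[0,\epsilon]$ and $1$ on $[3\epsilon/2,1]$. Deform $f$ by replacing $w_j(z)$ with
$$h\big(w_j(z),\tau u(t_j(z))\big),\qquad 0\leq\tau\leq1.$$
The entries with $j\notin J(t(z))$ do not move, and they already span a member of $\F$. So this is a homotopy in $X$. At its end, the $j$th entry equals $b$ whenever $t_j(z)>3\epsilon/2$, and there is always such a $j$ because $3\epsilon/2<1/m$. Rescaling the numbers $\max(0,t_j(z)-3\epsilon/2)$ to have sum $1$, we obtain a lift of the deformed map to
$$Q=\{(w,t)\in X\times\Delta: w_j=b\text{ whenever }t_j>0\}.$$

\smallskip
\emph{Step 3: $Q$ is $k$--connected.}
Cover $Q$ by the open sets $Q_j=\{t_j>0\}$. Let $S$ be a set of $s\geq1$ indices. Moving $t$ linearly to the barycenter of the face $S$ deformation retracts $\bigcap_{j\in S}Q_j$ onto a copy of
$$\{w\in X:w_j=b\text{ for }j\in S\}\cong X_{m-s}(\F/\phi(b)).$$
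The last space is formed in a vector space of dimension $r-1$. By induction it is $(m-s-r)$--connected, and $m-s-r=k-s+1$. Lemma~\ref{union} shows that $Q$ is $k$--connected. Hence $f$ is null-homotopic.
\end{proof}

\subsection{An essential sphere}
Assume $m\geq r\geq2$, and put $n=m-r+2$. Choose $b_1,\dots,b_r\in W$ whose images form a basis of $V$, and a path $\gamma$ from $b_1$ to $b_2$. The set
$$\Sigma=\{t\in[0,1]^n:\min_jt_j=0,\ \max_jt_j=1\}$$
is a sphere of dimension $m-r$. Define
\begin{equation}\label{sphere}
g\colon\Sigma\to W^m,\qquad g(t)=(\gamma(t_1),\dots,\gamma(t_n),b_3,\dots,b_r).
\end{equation}
Each $g(t)$ contains all of $b_1,\dots,b_r$. So $\phi^m\circ g$ takes values in the space $\mathrm{St}_m(V)$ of spanning $m$--tuples in $V$.

\begin{prop}\label{essential}
The map $\phi^m\circ g\colon\Sigma\to\mathrm{St}_m(V)$ is not null-homotopic.
\end{prop}
\begin{proof}
Deforming $\phi\circ\gamma$ to a straight segment, with endpoints fixed, gives a homotopy within $\mathrm{St}_m(V)$. Now use the basis $\phi(b_1)$, $\phi(b_2)-\phi(b_1)$, $\phi(b_3),\dots,\phi(b_r)$. The resulting $r\times m$ matrix has rows
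$$(1,\dots,1,0,\dots,0),\quad(t_1,\dots,t_n,0,\dots,0),\quad e_{n+1},\ \dots,\ e_m.$$
After orthonormalization, the second row runs homeomorphically over the unit sphere orthogonal to the other rows. This is a fiber of the projection $V_r(\R^m)\to V_{r-1}(\R^m)$ of Stiefel manifolds. For $m>r$ it generates the non-zero group $\pi_{m-r}V_r(\R^m)$ \cite[\S25]{Steenrod}. For $m=r$ it meets both components of $\mathrm{O}(r)$.
\end{proof}

Theorem~\ref{exchange} and Proposition~\ref{essential} together prove Theorem~\ref{stiefel}.

\section{Wide layers and tapering layers}\label{sec:wide}

In this section we prove Theorem~\ref{main} when $\ell=1$. Here we also allow $N=1$. Write $\one=(1,\dots,1)\in\R^N$.

\begin{prop}\label{wide}
If $L=1$, $n_1\geq N+k$, and $\sigma$ is not a polynomial, then $E$ is hereditarily $(k+1)$--connected.
\end{prop}
\begin{proof}
Put $m=n_1$ and $W=\Aff(\R^{n_0},\R)$. For $w\in W$, let
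$$\wt\phi(w)=(\sigma(w(x_1)),\dots,\sigma(w(x_N)))\in\R^N.$$
For a continuous non-polynomial $\sigma$, the span of the functions $\sigma\circ w$ is dense in $C(\R^{n_0})$ for uniform convergence on compact sets~\cite{LLPS}. So the vectors $\wt\phi(w)$ span $\R^N$. Let $V=\R^N/\R\one$, and let $\phi\colon W\to V$ be induced by $\wt\phi$.

Identify $(\R^q)^N$ with $\R^N\otimes\R^q$. Then
$$E(w,a,\beta)=\sum_{j=1}^m\wt\phi(w_j)\otimes a_j+\one\otimes\beta,\qquad a_j,\beta\in\R^q.$$
Let $O$ be non-empty, open and convex, and let $\ol O$ be its image in $V\otimes\R^q$. The subspaces $H\subset V$ for which $H\otimes\R^q$ meets $\ol O$ form an open family $\F$. The projection $E^{-1}(O)\to W^m$ has image $X_m(\F)$, and its fibers are convex. By Lemma~\ref{fiber} and Theorem~\ref{exchange} with $r=N-1$, the space $E^{-1}(O)$ is $(m-N)$--connected. Now apply Lemma~\ref{basis}.
\end{proof}

After a wide layer, the images of the data points can be moved independently. The next result treats a layer whose inputs are free in this sense.

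\begin{prop}\label{taper}
Let $\sigma$ be monotone and non-constant, and let $n\geq n'+k+1$. Then the map
$$G\colon(\R^n)^N\times\Aff(\R^n,\R^{n'})\to(\R^{n'})^N,\qquad G(z,A)=(A\sigma z_1,\dots,A\sigma z_N),$$
is hereditarily $(k+1)$--connected.
\end{prop}
\begin{proof}
The image $I=\sigma(\R)$ is an interval with non-empty interior. Under the map $\sigma\colon(\R^n)^N\to(I^n)^N$, the preimage of a non-empty relatively open box is a non-empty box. By Lemma~\ref{basis}, this map is a weak equivalence over every open set. So we may replace $G$ by
$$G'(u,a,\beta)=\Big(\beta+\sum_{j=1}^nu_{pj}a_j\Big)_{p=1}^N,\qquad u_{pj}\in I,\quad a_j,\beta\in\R^{n'}.$$

Let $O$ be non-empty, open and convex. The projection of $(G')^{-1}(O)$ to the coordinates $a=(a_1,\dots,a_n)$ has convex fibers. It is therefore a weak equivalence onto its image, an open set $Y\subset(\R^{n'})^n$.

Let $\F$ consist of the subspaces $H\subset\R^{n'}$ such that some tuple in $O$ lies in a single translate of $H$. This is an open family. Take $W=V=\R^{n'}$ and $\phi=\mathrm{id}$. Then $X_n(\F)$ has the same description as $Y$, except that the $u_{pj}$ may be arbitrary real numbers. In particular $Y\subset X_n(\F)$.

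Fix $c$ in the interior of $I$, and let $s\geq1$. Replacing $a$ by $sa$ and $u_{pj}$ by $c+(u_{pj}-c)/s$ leaves the value of $G'$ unchanged, after an adjustment of $\beta$. It follows that multiplication by $s$ preserves both $Y$ and $X_n(\F)$, and that $X_n(\F)$ is the increasing union of the open sets $s^{-1}Y$. Scaling thus deforms any compact subset of $X_n(\F)$ into $Y$, keeping $Y$ inside itself. So $Y\to X_n(\F)$ is a weak equivalence.

By Theorem~\ref{exchange}, $X_n(\F)$ is $(n-n'-1)$--connected. Lemma~\ref{basis} completes the proof.
\end{proof}

\begin{cor}\label{first}
Theorem~\ref{main} holds when $\ell=1$.
\end{cor}
\begin{proof}
Write $\Aff_i=\Aff(\R^{n_{i-1}},\R^{n_i})$. The map $E$ is the composite
$$\Theta\to(\R^{n_2})^N\times\prod_{i\geq3}\Aff_i\to(\R^{n_3})^N\times\prod_{i\geq4}\Aff_i\to\dots\to(\R^q)^N.$$
Up to products with identity maps, the first arrow is the map of Proposition~\ref{wide}, and the others are maps of the form $G$. Apply Lemma~\ref{basis}.
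\end{proof}

\section{Narrow layers and stability for deep networks}\label{sec:narrow}

We now treat the layers before the wide one. All that matters about them is which data points they identify. For a tuple $z=(z_1,\dots,z_N)$, let $\pi(z)$ be the partition of $\{1,\dots,N\}$ in which $p\sim p'$ exactly when $z_p=z_{p'}$. Note that $\pi(z')$ refines $\pi(z)$ for all $z'$ near $z$.

\begin{lem}\label{thin}
Let $W$ be a Euclidean space and $B\subset W$ a closed, nowhere dense set. For $n\geq1$, the inclusion $W^n\setminus B^n\to W^n$ is hereditarily $(n-1)$--connected.
\end{lem}
\begin{proof}
Apply Lemma~\ref{basis} to the products $U_1\times\dots\times U_n$ of open convex sets. If such a product is non-empty, no $U_j$ lies in $B$. So the complement of $B^n$ in it is $(n-2)$--connected by Lemma~\ref{join}.
\end{proof}

\begin{prop}\label{narrow}
Let $\sigma$ be separating and let $z\in(\R^d)^N$. Let $\A$ be a set of partitions that contains $\pi(z)$ and is closed under refinement. Then
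$$M_\sigma=\{A\in\Aff(\R^d,\R^n):\pi(\sigma Az_1,\dots,\sigma Az_N)\in\A\}$$
is $(n-2)$--connected.
\end{prop}
\begin{proof}
Write $\Aff(\R^d,\R^n)=W^n$, with $W=\Aff(\R^d,\R)$. Suppose first that $\sigma$ is non-constant on every interval. For a partition $\rho$, let
$$B_\rho=\{w\in W:\sigma(w(z_p))=\sigma(w(z_{p'}))\text{ whenever }p\sim_\rho p'\}.$$
The complement of $M_\sigma$ is the finite union of the sets $(B_\rho)^n$ with $\rho\notin\A$. Such a $\rho$ does not refine $\pi(z)$, so it identifies two indices with $z_p\neq z_{p'}$. The linear map $w\mapsto(w(z_p),w(z_{p'}))$ is then onto $\R^2$, and the set $\{(s,t):\sigma(s)=\sigma(t)\}$ has empty interior. Hence the closed set $B_\rho$ is nowhere dense. Removing the sets $(B_\rho)^n$ one at a time, we see from Lemma~\ref{thin} that $M_\sigma\to W^n$ is hereditarily $(n-1)$--connected.

Now suppose that $\sigma$ is constant on $(-\infty,c]$ and strictly monotone on $[c,\infty)$. We have $M_\sigma\subset M_{\mathrm{id}}$. If $\sigma(s)\neq\sigma(t)$, then $\sigma(s+\tau)\neq\sigma(t+\tau)$ for all $\tau\geq0$. So adding $\tau$ to every coordinate of $A$ preserves both $M_\sigma$ and $M_{\mathrm{id}}$. For large $\tau$, it carries any given compact subset of $M_{\mathrm{id}}$ into $M_\sigma$. Thus $M_\sigma\to M_{\mathrm{id}}$ is a weak equivalence, and the first case applies to $M_{\mathrm{id}}$.
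\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{basis}, it is enough to show that $E^{-1}(O)$ is $k$--connected when $O$ is non-empty, open and convex. Let $\A$ be the set of partitions $\rho$ such that some tuple in $O$ is constant on each block of $\rho$. This set is closed under refinement and contains the partition into singletons.

For $0\leq i<\ell$, let $\Omega_i\subset\Aff_1\times\dots\times\Aff_i$ be the open set on which
$$\pi(\sigma A_i\cdots\sigma A_1x_1,\ \dots,\ \sigma A_i\cdots\sigma A_1x_N)\in\A.$$
In particular, $\Omega_0$ is a point. Data points identified by one layer remain identified in all later layers. So forgetting parameters gives a tower
\begin{equation}\label{tower}
E^{-1}(O)\longrightarrow\Omega_{\ell-1}\longrightarrow\dots\longrightarrow\Omega_1\longrightarrow\Omega_0.
\end{equation}
By Proposition~\ref{narrow} and (W2), every fiber of $\Omega_i\to\Omega_{i-1}$ is $k$--connected.

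Consider a point of $\Omega_{\ell-1}$ whose partition $\rho$ has $N'\leq N$ blocks. The remaining layers form a network evaluated at $N'$ distinct points, and its first hidden layer has width $n_\ell\geq N'+k$. Let $E'$ be its evaluation map. The tuples in $O$ that are constant on the blocks of $\rho$ form an open convex set $O'\subset(\R^q)^{N'}$, which is non-empty because $\rho\in\A$. The fiber of the first map in \eqref{tower} is $(E')^{-1}(O')$, and it is $k$--connected by Corollary~\ref{first}.

Lemma~\ref{fiber} now shows that every map in \eqref{tower} is $(k+1)$--connected. Hence $E^{-1}(O)$ is $k$--connected.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main-cor}]
For (1), take $O=\{\Loss<c\}$. For (2), we use the trivialization theorem \cite[Chapter 9]{vdD}: the target of a continuous definable map has a finite definable partition such that the map is a product over each piece. The points that lie in the interior of no piece form a definable set of dimension less than $qN$. Any other point $y$ has an open ball $O$ around it with $E^{-1}(O)\cong O\times E^{-1}(y)$.
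\end{proof}

\section{Optimality of the bounds}\label{sec:sharp}

In this section we prove the four parts of Theorem~\ref{sharp}.

\subsection{The wide layer}
Take $O$ so small that all its tuples are affinely independent. Put $m=n_L$ and $V=\R^N/\R\one$. For any network in $E^{-1}(O)$, the value vectors of the $m$ neurons in the last hidden layer must span $V$. This defines a map $E^{-1}(O)\to\mathrm{St}_m(V)$.

Fix a point of $\Omega_{L-1}$; it keeps the data points distinct. By the proof of Proposition~\ref{wide}, the fiber of $E^{-1}(O)$ over it maps by a weak equivalence to $X_m(\{V\})$. So the sphere \eqref{sphere}, of dimension $m-(N-1)=k$, lifts up to homotopy to $E^{-1}(O)$. Its image in $\mathrm{St}_m(V)$ is essential by Proposition~\ref{essential}. This proves (1).

\subsection{A narrow layer}
Take $O$ so small that all its tuples have distinct entries. Then $\A$ contains only the partition into singletons. The map $E^{-1}(O)\to\Omega_i$ in \eqref{tower} is still $(k+1)$--connected, so it suffices to find an essential $k$--sphere in $\Omega_i$.

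Let $z_1,\dots,z_N$ be the images of the data points after layer $i-1$. The formula $A_iz_1-A_iz_2$ defines a map $\Omega_i\to\R^{k+1}\setminus\{0\}$. A fiber $M_\sigma$ of $\Omega_i\to\Omega_{i-1}$ lies in the open set $U=\{A:Az_1\neq Az_2\}$, on which the same formula is a homotopy equivalence. The proof of Proposition~\ref{narrow}, with $n=k+1$, shows that $M_\sigma\to U$ is $k$--connected. So some $k$--sphere in $M_\sigma$ is essential in $\R^{k+1}\setminus\{0\}$. This proves (2).

\subsection{The last tapering layer}
The map sending $\theta$ to the pair consisting of $A_{L+1}$ and the tuple $(A_L\sigma\cdots\sigma A_1x_p)_p$ is hereditarily $(k+1)$--connected. This follows from Theorem~\ref{main} for the network with one layer fewer. So it suffices to consider $G^{-1}(O)$, with $n=q+k$ and $n'=q$.

Take $O$ so small that all its tuples affinely span $\R^q$. The family $\F$ in the proof of Proposition~\ref{taper} is then $\{\R^q\}$. That proof identifies $G^{-1}(O)$ with $V_q(\R^{q+k})$ up to weak equivalence, without using the bound on $n$. This Stiefel manifold is not $k$--connected, which proves (3).

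\subsection{Scalar regression on a line}
Put $r=N-2\geq2$, so that $m=n_1=r+k$. Let $y$ be the list of values at $1,\dots,N$ of the function
$$\sum_{i=1}^r(-1)^i\sigma(x-i-1).$$
For $1\leq i\leq r$, let $\delta_i(h)=h(i)-2h(i+1)+h(i+2)$. Then $\delta_i(y)=(-1)^i$. So $y$ lies in the open set $O_0$ where $(-1)^i\delta_i>0$ for all $i$.

A neuron is a pair $(w,a)\in W=\Aff(\R,\R)\times\R$. The number $\delta_i(\sigma\circ w)$ is non-negative, and it vanishes unless $w$ changes sign in $(i,i+2)$. Thus it is non-zero for at most two values of $i$, and these are consecutive. Define $\phi\colon W\to\R^r$ by
$$\phi_i(w,a)=\max\big(0,(-1)^ia\,\delta_i(\sigma\circ w)\big).$$
Each $\phi(w,a)$ has at most one non-zero coordinate. For a network in $E^{-1}(O_0)$ and each $i$, some neuron has $\phi_i>0$. So $\phi$ induces a map $E^{-1}(O_0)\to\mathrm{St}_m(\R^r)$.

Let $b_i=(x-i-1,(-1)^i)\in W$. Let $\gamma$ shrink the coefficient of $b_1$ to zero, then move the affine function to that of $b_2$, and then increase the coefficient to $1$. With $\beta=0$, the network $g(t)$ of \eqref{sphere} computes
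$$\sum_ic_i(t)(-1)^i\sigma(x-i-1),$$
where $c_i(t)\geq1$ is continuous. Divide the coefficients contributing to the $i$th term by $c_i(t)$. This deforms $g$, within $E^{-1}(O_0)$, to a $k$--sphere in $E^{-1}(y)$. By Proposition~\ref{essential}, that sphere is essential in $E^{-1}(O)$ whenever $y\in O\subset O_0$. This proves (4). \qed

\section{Helly's theorem and global minimizers}\label{sec:helly}

The map $E$ is not proper, so a closed sublevel set need not resemble the nearby strict ones. To prove Theorem~\ref{decay} we must fill cycles while keeping the parameters bounded. Convex duality reduces this to a statement about intersections of convex sets.

\subsection{Tuples with empty intersection}

\begin{thm}\label{helly}
Let $W$ be contractible and let $\Lambda\subset\R^d$ be compact and convex. Let $C\subset W\times\Lambda$ be a closed set whose slices $C_w$ are convex and satisfy $\bigcap_{w\in W}C_w=\emptyset$. For $m\geq1$, put
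$$Y_m=\{w\in W^m:C_{w_1}\cap\dots\cap C_{w_m}=\emptyset\}.$$
Then $\wt H_i(Y_m)=0$ for $i\leq m-d-2$.
\end{thm}

Here $\wt H_{-1}(\emptyset)\neq0$, so the case $i=-1$ is Helly's theorem. The proof uses the bisection argument familiar from the Jordan--Brouwer theorem.

\begin{proof}
For a compact convex set $K\subset\Lambda$, let $Y(K)$ be the set of $w\in W^m$ with $K\cap\bigcap_jC_{w_j}=\emptyset$. It is open, because $K$ is compact. We show by induction on $e\geq0$ that if $K$ lies in an affine space of dimension $e$, then $\wt H_i(Y(K))=0$ for $i\leq m-e-2$.

The space $Y(\emptyset)=W^m$ is contractible. If $K=\{\xi\}$, then $Y(K)=W^m\setminus B^m$ with $B=\{w:\xi\in C_w\}\neq W$, and Lemma~\ref{join} applies.

Let $e\geq1$ and $i\leq m-e-2$. A hyperplane in the given affine space cuts $K$ into closed convex halves $K_1$ and $K_2$. Put $K_0=K_1\cap K_2$. A convex subset of $K$ that misses $K_0$ must miss one of the halves, so
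$$Y(K_1)\cap Y(K_2)=Y(K),\qquad Y(K_1)\cup Y(K_2)=Y(K_0).$$
By induction $\wt H_{i+1}(Y(K_0))=0$. The Mayer--Vietoris sequence then shows that a non-zero class in $\wt H_i(Y(K))$ remains non-zero in $Y(K_1)$ or in $Y(K_2)$.

Repeating this, we find nested compact convex sets $K^{(s)}$, with diameters tending to $0$, such that the class survives in every $Y(K^{(s)})$. These sets are non-empty, so they meet in a point $\xi$. The space $Y(\{\xi\})$ is the increasing union of the open sets $Y(K^{(s)})$, and hence the class survives there too. This contradicts the case of a point.
\end{proof}

\subsection{Sums of bounded cost}
Let $W$ be contractible, and let $\psi\colon W\to\R^N$ and $\kappa\colon W\to[0,\infty)$ be continuous. For $O\subset\R^N\times\R$, let $S(O)$ be the set of $(w,s,\beta)\in W^m\times[0,\infty)^m\times\R$ such that
$$\Big(\beta\one+\sum_js_j\psi(w_j),\ \sum_js_j\kappa(w_j)\Big)\in O.$$
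Call $O$ \emph{downward closed} if it is preserved by decreasing the last coordinate.

\begin{prop}\label{cost}
Let $O$ be open, convex and downward closed. If $S(O)$ is non-empty, then $\wt H_i(S(O))=0$ for $i\leq m-N$.
\end{prop}
\begin{proof}
The projection $S(O)\to W^m$ has convex fibers, so it is a weak equivalence onto its image $Y$. Let $V=\R^N/\R\one$. Write $\ol\psi$ for the induced map to $V$, and $\ol O$ for the image of $O$ in $V\times\R$. Since $O$ is downward closed, $w\in Y$ exactly when $\ol O$ meets the convex cone $\Gamma_w$ generated by $(0,1)$ and the vectors $(\ol\psi(w_j),\kappa(w_j))$.

As $S(O)$ is non-empty and $O$ is open, there is a point $(v_0,t_0)\in\ol O$ with $t_0>0$. Let
$$M=\{(\xi,\mu)\in V^*\times[0,\infty):\xi(v_0)=1,\ \xi(v)\geq\mu t\text{ for all }(v,t)\in\ol O\}.$$
This set is closed and convex. It is also bounded, since $\mu\leq1/t_0$ and $\xi\geq0$ on a fixed ball around $v_0$. Its image $\Lambda$ in $V^*$ is a compact convex set of dimension at most $N-2$.

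We claim that $w\notin Y$ if and only if some $(\xi,\mu)\in M$ satisfies
\begin{equation}\label{dual}
\xi(\ol\psi(w_j))\leq\mu\,\kappa(w_j)\quad\text{for all }j.
\end{equation}
If $\Gamma_w$ misses $\ol O$, some functional $\xi(v)-\mu t$ is positive on $\ol O$ and non-positive on $\Gamma_w$. Then $\mu\geq0$ and $\xi(v_0)>0$, so we can rescale to make $\xi(v_0)=1$. Conversely, each point of $M$ gives a non-zero functional that is non-negative, and hence positive, on the open set $\ol O$. By \eqref{dual} it is non-positive on $\Gamma_w$. This proves the claim.

For $u\in W$, let $C_u$ be the image in $\Lambda$ of
$$\{(\xi,\mu)\in M:\xi(\ol\psi(u))\leq\mu\,\kappa(u)\}.$$
These are the convex slices of a closed subset of $W\times\Lambda$. If $\xi$ lies in every $C_{w_j}$, then the largest of the corresponding values of $\mu$ satisfies \eqref{dual}, because $\kappa\geq0$. So $Y$ is the space $Y_m$ of Theorem~\ref{helly}. Since $Y\neq\emptyset$, the sets $C_u$ have no common point. That theorem applies with $d=N-2$.
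\end{proof}

\subsection{Closed sublevel sets}
We use the following observation. Let $Z'$ be a compact definable subset of a Euclidean space. Suppose that each neighborhood of $Z'$ contains a set $T\supset Z'$ with $\wt H_i(T)=0$. Then $\wt H_i(Z')=0$. Indeed, $Z'$ is triangulable \cite[Chapter 8]{vdD}, so it is a retract of some neighborhood, and hence of some such $T$.

\begin{proof}[Proof of Theorem~\ref{decay}]
Let $Z=\{J_\lambda\leq c\}$, and let $\zeta$ be a non-zero reduced cycle in $Z$ of degree $i\leq k$. Choose $R>0$ bounding $\|E\|$, all $\|w_j\|$ and all $|a_j|$ on the support of $\zeta$. Let $\wt\phi$ be as in the proof of Proposition~\ref{wide}, and put $\psi(w,a)=a\,\wt\phi(w)$.

\smallskip
\emph{The case $\lambda=0$.}
Take $W=\{(w,a):\|w\|\leq R,\ |a|\leq1\}$ and $\kappa=1$. Let
$$K=\{(y,t):\|y\|\leq R,\ \Loss(y)\leq c,\ t\leq mR\}.$$
Its open $\epsilon$--neighborhood $O_\epsilon$ is convex and downward closed. The sets $S(O_\epsilon)$ are bounded, and their closures decrease to the compact definable set $S(K)$. Replacing $a_j$ by $s_ja_j$ defines a map $S(K)\to Z$. This map has a section over the support of $\zeta$, given by dividing each $a_j$ by $R$ and setting $s_j=R$. In particular $S(K)$ is non-empty. Proposition~\ref{cost} and the observation above give $\wt H_i(S(K))=0$. Hence $\zeta$ bounds in $Z$.

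\smallskip
\emph{The case $\lambda>0$.}
Take $W=\Aff(\R^{n_0},\R)\times\R$ and $\kappa(w,a)=\|w\|^2+a^2$. For $O\subset\R^N\times\R$, let
$$T(O)=\Big\{\theta:\Big(E(\theta),\sum_j\kappa(w_j,a_j)\Big)\in O\Big\}.$$
Setting all $s_j=1$ embeds $T(O)$ in $S(O)$. Both $\psi$ and $\kappa$ are positively homogeneous of degree $2$, so multiplying $(w_j,a_j)$ by $\sqrt{s_j}$ is a retraction $S(O)\to T(O)$. The conclusion of Proposition~\ref{cost} therefore holds for $T(O)$.

Now let
$$K=\{(y,t):\|y\|\leq R,\ \Loss(y)+\lambda t\leq c\},$$
with open $\epsilon$--neighborhood $O_\epsilon$. The coordinate $t$ is bounded above on $K$. So the sets $T(O_\epsilon)$ are bounded, and their closures decrease to the compact definable set $T(K)\subset Z$. This set contains the support of $\zeta$, and $\wt H_i(T(K))=0$ by the observation above. Hence $\zeta$ bounds in $Z$.
\end{proof}

\end{document}
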